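\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
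\DeclareMathOperator{\Tr}{Tr}

\newcommand{\alg}[1]{\boldsymbol{\mathrm{#1}}}
\newcommand{\defined}[1]{\underline{#1}}
\newcommand{\sh}[1]{\langle #1 \rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\renewcommand{\AA}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\From}{\colon}
\newcommand{\Into}{\hookrightarrow}
\newcommand{\Onto}{\twoheadrightarrow}
\newcommand{\To}{\rightarrow}
\newcommand{\isom}{\cong}

\begin{document}

\title{The range of multiplicity one for covers of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weissman proved that the genuine automorphic representations of a Brylinski--Deligne cover of a split torus have multiplicity one. For nonsplit tori, he stated a multiplicity estimate in terms of Tate--Shafarevich groups.

We determine all Galois extensions $E/F$ of global fields such that multiplicity one holds for every degree $n$ cover of every torus split by $E$. We also show that the estimate for nonsplit tori omits a contribution from the ramified places, and we replace it by a sharp estimate. In particular, if $p$ is the least prime factor of $n$, then multiplicity one holds in every dimension less than $2(p-1)$, while multiplicities are unbounded in dimension $2(p-1)$.
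\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\alg{T}$ be a torus over a global field $F$ which contains a primitive $n^{\text{th}}$ root of unity $\zeta$. From a central extension of $\alg{T}$ by $\alg{K}_2$, Brylinski and Deligne \cite[\S 10.4]{B-D} obtain a covering group
$$\mu_n \Into \tilde T_\AA \Onto T_\AA,$$
in which $T_F = \alg{T}(F)$ embeds canonically. Fix an injective character $\epsilon$ of $\mu_n$. Let $\chi$ be a unitary character of the center $\tilde Z_\AA$ which extends $\epsilon$ and is trivial on $T_F \cap \tilde Z_\AA$. Weissman \cite{Wei} showed that $L^2_\chi(T_F \backslash \tilde T_\AA)$ is a finite multiple of one irreducible representation. This paper is about the multiplicity $m$, which turns out not to depend on $\chi$.

For split tori, $m = 1$ by \cite[Corollary 4.16]{Wei}; some cases over function fields are due to Lysenko \cite{Lys}. For general tori, the same corollary states the estimate
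\begin{equation}
\label{OldEstimate}
m \leq \# \Ker \left( \Sha^1(\alg{R}) \To \Sha^1(\alg{T} \times \alg{\hat T}) \right) \cdot \# \Sha^1(\alg{T} \times \alg{\hat T})_{[n]}, \tag{W}
\end{equation}
where $\alg{\hat T}$ is the dual $F$-torus and $\alg{R}$ is an auxiliary group of multiplicative type. The later work on nonsplit tori that we know of concerns local packets \cite{Nak1, S-Z} and the question of which members of a global packet are automorphic \cite{Nak2}. Here we find all splitting fields to which the multiplicity-one theorem extends, and we prove a sharp estimate for every torus.

Section \ref{Centralizer} prepares the ground. We follow \cite{Wei} in reading $m$ from a maximal abelian subgroup of $\tilde T_\AA$, and in applying Poitou--Tate duality. Let $E/F$ be a finite Galois extension which splits $\alg{T}$, and let $K$ be an intermediate field. We call a place $w$ of $E$ \emph{obstructed over $K$} if the inflation map
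$$H^2(\Gal(E_w/K_w), \mu_n) \To \Br(K_w)$$
is nonzero. Obstructed places are ramified. If $E_w/K_w$ is cyclic, then $w$ is obstructed exactly when $\zeta$ is not a norm from $E_w$.

Section \ref{Estimate} proves the estimate (Theorem \ref{MainEstimate}). Let $d = \dim \alg{T}$, let $\alg{T}^\sharp \To \alg{T}$ be the isogeny attached to the cover, and let $\Sha^\sharp$ be the kernel of $\Sha^1(\alg{T}^\sharp) \To \Sha^1(\alg{T})$. For a prime $p$ dividing $n$, let $r_p$ be the number of places of $F$ whose ramification index in $E$ is divisible by $p$. Then
$$\ord_p (m) \leq \ord_p (\# \Sha^\sharp) + r_p \left\lfloor \frac{d}{2(p-1)} \right\rfloor, \qquad \ord_p (\# \Sha^\sharp) \leq \frac{p \, d^2}{(p-1)^2}.$$
No other primes divide $m$, and $p$ does not divide $m$ when $d < 2(p-1)$.

Section \ref{High} shows that the first inequality is attained for every $d \geq 2(p-1)$ and every even value of $r_p$. The second has the right order of growth in $d$, although we do not determine the best constant (Theorem \ref{Sharp}). The examples there also show that \eqref{OldEstimate} is false for nonsplit tori. For instance, a two-dimensional torus over $\QQ$, split by $\QQ(\sqrt{-21})$, has a double cover with $m = 4$, while the right side of \eqref{OldEstimate} equals $1$. The multiplicity-one theorem of \cite{Wei} for split tori is unaffected.

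Section \ref{MultOne} leads to our main result, a \textbf{necessary and sufficient condition for multiplicity one} (Theorem \ref{Main} and Corollary \ref{MainCor}). Every degree $n$ cover of every $F$-torus split by $E$ has $m = 1$ if and only if the following hold for each prime $p$ dividing $n$, with $P$ a Sylow $p$-subgroup of $\Gal(E/F)$:
\begin{itemize}
\item $P$ fixes at least one place of $E$;
\item $P$ fixes every place of $E$ which is obstructed over $E^P$;
\item at most two places of $E$ are obstructed over $E^P$.
\end{itemize}
When one of these fails, the multiplicities are unbounded among the tori split by $E$. Most of the work lies in the necessity of the conditions. For this we attach covers to arbitrary finite Galois modules, and we test multiplicity one on modules which are universal for certain Tate cohomology classes.

\section*{Preliminaries}

Throughout, $F$ is a global field and $\zeta \in F$ is a primitive $n^{\text{th}}$ root of unity. We use $\zeta$ to identify $\mu_n$ with $\ZZ/n$. For a place $v$, the invariant of the Brauer group then gives an injection $\inv_v \From H^2(F_v, \ZZ/n) \Into \ZZ/n$. We write $A\{p\}$ for the $p$-primary part of a torsion abelian group $A$. References to \cite{Wei} follow the arXiv version of June 2014.

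The letter $E$ denotes a finite Galois extension of $F$, with group $G$. When $v$ is a place of $F$, $w$ denotes a place of $E$ above it, with decomposition group $G_w$. A real place which becomes complex has ramification index $2$. A \defined{lattice} is a $G$-module $L$ which is free of finite rank over $\ZZ$, and $L^\vee$ is its dual. A \defined{finite module} is a finite $G$-module $N$ killed by $n$, and $N^\ast = \Hom(N, \ZZ/n)$. A torus $\alg{T}$ split by $E$ has character lattice $X$ and cocharacter lattice $Y$.

A \defined{cover} of $\alg{T}$ is a central extension of $\alg{T}$ by $\alg{K}_2$, always taken with the degree $n$. Its first invariant is a $G$-invariant quadratic form $Q \From Y \To \ZZ$. We call the cover \defined{bisected} if $Q(y) = D(y,y)$ for a $G$-invariant bilinear form $D \From Y \times Y \To \ZZ$. Every such $D$ yields a cover, by \cite[Theorem 3.16]{B-D}: as second invariant, take $Y \times E^\times$ with the cocycle $(-1)^{D}$.

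We need the following duality theorems; see \cite[Chapter I]{Mil} and \cite[\S 7.2, \S 8.6]{NSW}.
\begin{enumerate}
\item[(D1)] The cup product puts $H^1(F_v, N)$ in duality with $H^1(F_v, N^\ast)$, and $H^1(F_v, \alg{T})$ in duality with $H^1(F_v, X)$.
\item[(D2)] Let $H^1(\AA, N)$ be the restricted product of the groups $H^1(F_v,N)$ with respect to their unramified subgroups. It is Pontrjagin dual to $H^1(\AA, N^\ast)$. The images of $H^1(F,N)$ and $H^1(F,N^\ast)$ under the localization maps $\loc$ are discrete, and each is the annihilator of the other.
\item[(D3)] The groups $\Sha^1(\alg{T})$ and $\Sha^2(X)$ are finite and dual to each other, functorially in $\alg{T}$.
\end{enumerate}

For a $G$-module $L$, let $\Sha^j(G,L)$ be the kernel of $H^j(G,L) \To \prod_w H^j(G_w,L)$. Inflation-restriction and the Chebotarev density theorem give
$$H^1(F,X) = H^1(G,X), \quad \Sha^1(N) = \Sha^1(G,N), \quad \Sha^2(X) = \Sha^2(G,X).$$
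Every cyclic subgroup of $G$ is a decomposition group. If a Sylow $p$-subgroup of $G$ fixes a place of $E$, for example if it is cyclic, then $\Sha^2(X)\{p\}$ and $\Sha^1(\alg{T})\{p\}$ vanish.

For Tate cohomology we follow \cite[Chapter VI]{Bro}. If $H \subset G$ is a subgroup, the cup product
\begin{equation}
\hat H^{j}(H,N) \times \hat H^{-1-j}(H, N^\ast) \To \hat H^{-1}(H, \ZZ/n) \subset \ZZ/n \tag{D4}
\end{equation}
is a perfect pairing, for which restriction and corestriction are adjoint. Let $\mathfrak a \subset \ZZ[G]$ be the augmentation ideal. For $j \geq 0$, put $L\sh{j} = L \otimes (\mathfrak a^\vee)^{\otimes j}$ and $L\sh{-j} = L \otimes \mathfrak a^{\otimes j}$. For every $j \in \ZZ$, cup product on the right with a generator of $\hat H^{-j}(G, \ZZ\sh{j})$ gives the dimension-shifting isomorphisms
$$\hat H^{i+j}(H, L) \isom \hat H^i(H, L\sh{j}).$$
They are natural in $L$, and they commute with restriction, corestriction, and cup products on the left.

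\section{The centralizer of the rational points}
\label{Centralizer}

\subsection{The commutator}

Fix a cover of a torus $\alg{T}$ split by $E$, and put $B(y,y') = Q(y+y') - Q(y) - Q(y')$. As in \cite[\S 1]{Wei}, let
$$Y^\sharp = \{ y \in Y : B(y, Y) \subset n\ZZ \}, \qquad X \subset X^\sharp = (Y^\sharp)^\vee \subset n^{-1} X,$$
and let $\alg{T}^\sharp$ be the torus with cocharacter lattice $Y^\sharp$. On the finite module $M = Y/Y^\sharp$, the form $B$ induces a perfect symmetric pairing with values in $\ZZ/n$. There are short exact sequences
\begin{equation}
\label{TwoSequences}
0 \To M \xrightarrow{\iota} \alg{T}^\sharp \To \alg{T} \To 0, \qquad 0 \To X \To X^\sharp \xrightarrow{\rho} M \To 0.
\end{equation}
Here $\iota(y)$ is the value at $\zeta$ of the cocharacter $ny \in Y^\sharp$, and $\rho$ is defined by $B(y, \rho x) \equiv n \langle x, y \rangle \bmod n$. Thus $x(\iota y) = \zeta^{B(y,\rho x)}$.

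Cup product with respect to $B$, followed by $\inv_v$, gives a perfect skew-symmetric pairing $[\cdot, \cdot]_v$ on $H^1(F_v,M)$. Let $\partial$ denote the connecting maps $\alg{T}(F_v) \To H^1(F_v,M)$ and $T_F \To H^1(F,M)$. Each is the Kummer map followed by the projection $\alg{T}_{[n]} = Y/nY \To M$. So the commutator formula of Brylinski and Deligne, in the form recalled in \cite[\S 1.3, \S 1.4]{Wei}, reads
\begin{equation}
\label{CommFormula}
\Comm(t,t') = \sum_v [\partial t_v, \partial t'_v]_v \quad \text{for all } t,t' \in T_\AA,
\end{equation}
up to a sign which will not matter.

\subsection{Obstructed places}

\begin{definition}
The place $w$ is \defined{obstructed} (over $F$) if the inflation map $H^2(G_w, \mu_n) \To \Br(F_v)$ is nonzero. In that case we call $v$ obstructed too.
\end{definition}

Put $W_v = \partial \alg{T}(F_v)$, and define
$$I_v = W_v^\perp / (W_v \cap W_v^\perp).$$
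The pairing $[\cdot,\cdot]_v$ is nondegenerate on $I_v$.

\begin{lemma}
\label{Local}
\begin{enumerate}
\item $W_v^\perp = \rho H^1(G_w, X^\sharp)$. Thus $I_v$ is the quotient of $H^1(G_w,X^\sharp)$ by the radical of the pairing $[\rho \, \cdot, \rho \, \cdot]_v$.
\item If $w$ is not obstructed, then $I_v = 0$.
\item If $G_w$ is cyclic, then $w$ is obstructed if and only if $\zeta$ is not a norm from $E_w$ to $F_v$. In particular, unramified places are not obstructed.
\end{enumerate}
\end{lemma}
\proof
For $\eta \in H^1(F_v,M)$ and $\xi \in H^1(F_v,X^\sharp) = H^1(G_w,X^\sharp)$, the value $[\eta, \rho \xi]_v$ is the invariant of $\iota \eta \cup \xi$. By (D1), the annihilator of $\rho H^1(G_w,X^\sharp)$ is $\Ker(\iota) = W_v$. This proves (1). The pairing on $H^1(G_w,X^\sharp)$ factors through $H^2(G_w,\mu_n)$, which gives (2). For cyclic $G_w$, periodicity identifies the map $H^2(G_w,\mu_n) \To H^2(G_w,E_w^\times) \subset \Br(F_v)$ with the corresponding map on $\hat H^0$. The image of the latter is generated by the class of $\zeta$ modulo norms, and (3) follows.
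\qed

\subsection{The multiplicity as an index}

For almost all $v$, Lang's theorem shows that $\partial \alg{T}(\OO_v)$ is the unramified subgroup of $H^1(F_v,M)$. Hence $\partial$ is a continuous open map from $T_\AA$ onto the open subgroup
$$W = H^1(\AA,M) \cap \prod_v W_v$$
of $H^1(\AA,M)$, and $W^\perp = \prod_v W_v^\perp$ is compact. Write
$$W_0 = W \cap W^\perp, \qquad \Lambda = \loc H^1(F,M), \qquad \Lambda_0 = \loc \partial T_F \subset \Lambda \cap W.$$
By (D2), $\Lambda = \Lambda^\perp$ is discrete, and therefore also cocompact. Three finite groups will control the multiplicity:
$$I = \frac{W^\perp}{W_0} = \bigoplus_v I_v, \qquad U = \frac{(\Lambda \cap W^\perp) + W_0}{W_0} \subset I, \qquad J = \frac{(\Lambda \cap W) + W_0}{\Lambda_0 + W_0}.$$
The subgroup $U$ is isotropic in $I$. Put $\Sha^\sharp = \Ker(\Sha^1(\alg{T}^\sharp) \To \Sha^1(\alg{T}))$.

\begin{lemma}
\label{JU}
\begin{enumerate}
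\item $\Lambda_0$ has finite index in $\Lambda \cap W$, and $J \isom \Sha^\sharp / \iota(\loc^{-1} W_0)$.
\item $U$ contains the image of $H^1(G,X^\sharp)$ in $I$. The quotient of $U$ by this image is a subquotient of $\Sha^2(X)$.
\end{enumerate}
\end{lemma}
\proof
By the first sequence of \eqref{TwoSequences}, $\iota$ maps $\loc^{-1} W$ onto $\Sha^\sharp$, with kernel $\partial T_F$. On the other hand, $\loc^{-1} W$ maps onto $J$, with kernel $\partial T_F + \loc^{-1} W_0$. This gives (1). By Lemma \ref{Local}(1), the connecting map of the second sequence embeds $\loc^{-1}(W^\perp) / \rho H^1(F,X^\sharp)$ in $\Sha^2(X)$. This gives (2).
\qed

The only harmonic analysis we need is \cite[Proposition 4.14]{Wei}, a consequence of the Stone--von Neumann theorem and induction in stages. It states that if $\tilde{\mathcal A}$ is a maximal abelian subgroup of $\tilde T_\AA$ containing $T_F$, with $\tilde{\mathcal A} / \tilde Z_\AA$ discrete and $\tilde T_\AA / \tilde{\mathcal A}$ compact, then the multiplicity in $L^2_\chi(T_F \backslash \tilde T_\AA)$ is the index of $T_F \tilde Z_\AA$ in $\tilde{\mathcal A}$. This result does not depend on \eqref{OldEstimate}.

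\begin{proposition}
\label{Index}
The multiplicity $m$ is independent of $\chi$, and
$$m^2 = (\# J)^2 \cdot \# (U^\perp / U) = \frac{(\# J)^2 \cdot \# I}{(\# U)^2}.$$
Every prime factor of $m$ divides both $n$ and $\# G$.
\end{proposition}
\proof
By \eqref{CommFormula}, $\partial$ identifies $V = \tilde T_\AA / \tilde Z_\AA$ with $W / W_0$. The Pontrjagin dual of $W/W_0$ is $(W + W^\perp)/W^\perp \isom W/W_0$, so the commutator identifies $V$ with its own dual. The group $\Lambda \cap W$ is discrete and cocompact in the open subgroup $W$, and $W_0$ is compact. By Lemma \ref{JU}(1), the image $\Gamma$ of $T_F$ in $V$ is discrete and cocompact. Hence so is $\Gamma^\perp \supset \Gamma$, and
$$\KK = \Gamma^\perp / \Gamma$$
is a finite group on which the commutator is nondegenerate and alternating. A maximal isotropic subgroup of $\KK$ has order $\sqrt{\# \KK}$, and its preimage in $\tilde T_\AA$ is a subgroup $\tilde{\mathcal A}$ as above. Thus $m^2 = \# \KK$.

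The group $J$ is an isotropic subgroup of $\KK$, so $\# \KK = (\# J)^2 \cdot \#(J^\perp/J)$. The groups $\Lambda + W^\perp$ and $\Lambda + W$ are closed, so they are the annihilators of $\Lambda \cap W$ and $\Lambda \cap W^\perp$. Therefore
$$\frac{J^\perp}{J} = \frac{W \cap (\Lambda + W^\perp)}{(\Lambda \cap W) + W_0}, \qquad \frac{U^\perp}{U} = \frac{W^\perp \cap (\Lambda + W)}{(\Lambda \cap W^\perp) + W_0}.$$
These two groups are isomorphic, by an argument familiar from Wall \cite{Wal}. Namely, consider the group of triples in $\Lambda \times W \times W^\perp$ with sum zero. The second and third projections map it onto the two groups, and in both cases the kernel is generated by the triples having a zero entry.

The last assertion holds because $I$ and $J$ are killed by $n$ and by $\# G$.
\qed

\subsection{Change of ground field}

The equality $m^2 = \# \KK$ shows that $m$ is multiplicative for products of tori, equipped with the orthogonal sum of the quadratic forms. It also lets us change the field.

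\begin{lemma}
\label{Change}
Let $F \subset K \subset E$ be an intermediate field.
\begin{enumerate}
\item Let $m_K$ be the multiplicity for the base change of the cover to $K$. If $p \nmid [K:F]$, then $\ord_p(m) \leq \ord_p(m_K)$.
\item For every bisected cover of a $K$-torus split by $E$, the Weil restriction of the torus to $F$ has a bisected cover with the same multiplicity.
\end{enumerate}
\end{lemma}
\proof
The inclusion $\alg{T}(\AA_F) \To \alg{T}(\AA_K)$ and the norm $\alg{T}(\AA_K) \To \alg{T}(\AA_F)$ are adjoint for the pairings \eqref{CommFormula}. This follows from the projection formula, since corestriction preserves local invariants. Both maps preserve rational points. Hence they induce maps between the two groups $\KK$, whose composite is multiplication by $[K:F]$. This proves (1).

For (2), the cocharacter lattice of the Weil restriction is induced from $\Gal(E/K)$ to $G$. Give it the orthogonal sum of the conjugates of the given bilinear form. The two tori have the same rational and adelic points. Under Shapiro's isomorphism, the cup product over $F$ is the corestriction of the cup product over $K$. So the pairings \eqref{CommFormula} agree, and the groups $\KK$ are the same.
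\qed

\section{A multiplicity estimate}
\label{Estimate}

Keep the notation of Section \ref{Centralizer}. Let $d = \dim \alg{T}$, and let $p$ be a prime dividing $n$.

\subsection{Local estimate}

\begin{lemma}
\label{LatticeBound}
Let a finite $p$-group $P$ act on a lattice $L$ of rank $d$. Then
$$\# H^1(P,L) \leq p^{d/(p-1)}, \qquad \# H^2(P,L) \leq (\# P)^d.$$
If $p = 2$ and $\# H^1(P,L) = 2^d$, then $L$ is a direct sum of lattices of rank one.
\end{lemma}
\proof
The order of $H^1$ is submultiplicative in short exact sequences of lattices, and is unchanged when $P$ is replaced by its image in $GL(L)$. So for the first bound we may assume that $L \otimes \QQ$ is irreducible and faithful, and that $P \neq 1$. A central element $z$ of order $p$ then fixes no nonzero vector. Hence $H^1(P,L) = (L \otimes \QQ/\ZZ)^P$ is contained in the kernel of $1-z$ on $L \otimes \QQ/\ZZ$, which has order $\det(1-z) = p^{d/(p-1)}$.

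Suppose that $p=2$ and equality holds. Then it holds for all saturated sublattices and all quotient lattices. In the irreducible case, $z = -1$, and equality says that $P$ acts trivially on $L/2L$. By Minkowski's lemma, the image of $P$ in $GL(L)$ then has exponent $2$, and so $d = 1$.

Next let $L$ be an extension of two rank one lattices, with characters $\psi$ and $\psi'$. A nonsplit extension exists only if $\psi \neq \psi'$. It is then unique, and is induced from a rank one lattice for $\Ker(\psi \psi')$, so its $H^1$ has order at most $2$. Thus equality forces the extension to split. In general, induction on $d$ presents $L$ as an extension of a rank one lattice by a direct sum of rank one lattices. Each component of the extension class is the class of a rank two quotient of $L$, and so it vanishes.

Finally, $H^2(P,L) = H^1(P,\Delta)$ with $\Delta = L \otimes \QQ/\ZZ$. If $P' \subset P$ has index $p$, then
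$$\# H^1(P,\Delta) \leq \# H^1(P/P', \Delta^{P'}) \cdot \# H^1(P',\Delta).$$
The group $H^1(P/P', \Delta^{P'})$ is a subquotient of $(\QQ/\ZZ)^d$ killed by $p$, so its order is at most $p^d$. Induction on $\# P$ gives the second bound.
\qed

\begin{proposition}
\label{LocalBound}
For every place $v$,
$$\ord_p(\# I_v) \leq 2 \left\lfloor \frac{d}{2(p-1)} \right\rfloor.$$
If the ramification index of $v$ in $E$ is prime to $p$, then $I_v\{p\} = 0$.
\end{proposition}
\proof
Let $P$ be a Sylow $p$-subgroup of $G_w$, and let $I'$ be the analogue of $I_v$ over the local field $E_w^P$. Restriction from $H^1(G_w,X^\sharp)$ to $H^1(P,X^\sharp)$ multiplies the pairing by $[G_w:P]$, which is prime to $p$. So a $p$-primary class lies in the radical whenever its restriction does. Hence $I_v\{p\}$ is a subquotient of $I'$. If the ramification index is prime to $p$, then $E_w/E_w^P$ is unramified, and $I' = 0$ by Lemma \ref{Local}.

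In general, $\# I' \leq p^{d/(p-1)}$ by Lemma \ref{LatticeBound}. For odd $p$, the nondegenerate pairing on $I'$ is alternating, so $\# I'$ is a square and the bound follows.

For $p=2$, we must show that $\# I' = 2^d$ forces $d$ to be even. In this case Lemma \ref{LatticeBound} gives a $P$-stable decomposition $X^\sharp = \bigoplus \ZZ x_i$. Then $I' = H^1(P,X^\sharp)$ is an $\FF_2$-vector space, with a basis of classes $\xi_i \in H^1(P,\ZZ x_i)$. If $y_i \in Y$ lifts $\rho x_i$, then $B(\rho x_i, \rho x_i) = 2Q(y_i)$. Thus the form $B(\rho \, \cdot, \rho \, \cdot)$ on $\ZZ x_i$ is twice an invariant form. Since $2 \xi_i = 0$, the class $\xi_i$ pairs trivially with itself. So the pairing on $I'$ is alternating, and $d$ is even.
\qed

\subsection{Global estimate}

Recall Minkowski's bound \cite[\S 1]{Ser}: if $G \subset GL_d(\ZZ)$ is finite, then
\begin{equation}
\label{Minkowski}
\ord_p(\# G) \leq \sum_{j \geq 0} \left\lfloor \frac{d}{p^j(p-1)} \right\rfloor \leq \frac{p \, d}{(p-1)^2}.
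\end{equation}

\begin{thm}
\label{MainEstimate}
Consider a degree $n$ cover of a $d$-dimensional torus over $F$, split by $E$. Let $p$ be a prime dividing $n$, and let $r_p$ be the number of places of $F$ whose ramification index in $E$ is divisible by $p$. Then
\begin{equation}
\label{NewEstimate}
\ord_p (m) \leq \ord_p (\# \Sha^\sharp) + r_p \left\lfloor \frac{d}{2(p-1)} \right\rfloor.
\end{equation}
Moreover, $\ord_p(\# \Sha^\sharp) \leq p \, d^2/(p-1)^2$.
\end{thm}
\proof
By Proposition \ref{Index} and Lemma \ref{JU}(1), $m^2$ divides $(\# \Sha^\sharp)^2 \prod_v \# I_v$. Proposition \ref{LocalBound} now gives \eqref{NewEstimate}. For the last assertion, take $E$ to be the minimal splitting field, and let $P$ be a Sylow $p$-subgroup of $G$. By (D3), $\Sha^1(\alg{T}^\sharp)\{p\}$ is dual to a subgroup of $H^2(P,X^\sharp)$. Apply Lemma \ref{LatticeBound} and \eqref{Minkowski}.
\qed

\begin{corollary}
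\label{SmallDimension}
If $d < 2(p-1)$, then $p$ does not divide $m$. In particular, $m=1$ if this inequality holds for the least prime factor $p$ of $n$.
\end{corollary}
\proof
Take $E$ minimal. By \eqref{Minkowski}, a Sylow $p$-subgroup of $G$ has order at most $p$. It is therefore cyclic, and both terms on the right side of \eqref{NewEstimate} vanish.
\qed

\section{Covers of high multiplicity}
\label{High}

In this section, $p$ is again a prime dividing $n$.

\subsection{Splitting fields of prime degree}

\begin{lemma}
\label{FullLocal}
Suppose that $w$ is obstructed, that $\# G_w = p$, and that $\det B$ is prime to $p$. Then $I_v = H^1(G_w,X^\sharp) \isom H^1(G_w,Y)$.
\end{lemma}
\proof
The map $\delta \From Y \To X^\sharp$, $\delta(y) = n^{-1}B(y,\cdot)$, is injective, and the order of its cokernel divides $\det B$. So it induces an isomorphism on $H^1(G_w, \cdot)$, and so does $B \From Y \To X$. Since $\rho \delta$ is the projection $Y \To M$, the pairing of Lemma \ref{Local}(1) becomes
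$$H^1(G_w,Y) \times H^1(G_w,X) \To H^2(G_w,\ZZ) \To H^2(G_w,\ZZ/n) \To \Br(F_v).$$
The first arrow is a perfect pairing into a group of order $p$, by integral duality \cite[\S VI.7]{Bro} and periodicity. The second arrow is bijective, and the third is injective because $w$ is obstructed. Thus the radical is zero.
\qed

\begin{proposition}
\label{CyclicExample}
Let $E/F$ be cyclic of degree $p$, with exactly $r > 0$ obstructed places. Let $Y = \mathfrak a \oplus \mathfrak a^\vee$, and let $Q(y,y^\vee) = \langle y^\vee, y \rangle$. This defines a bisected cover of a torus of dimension $2(p-1)$, with $m = p^{r-2}$.
\end{proposition}
\proof
The form $B$ is unimodular, and $H^1(G,Y) = \hat H^0(G,\ZZ) \oplus H^2(G,\ZZ)$ has order $p^2$. By Lemmas \ref{Local} and \ref{FullLocal}, $I \isom H^1(G,Y)^r$. Since $G$ is cyclic, Lemma \ref{JU} shows that $J = 0$ and that $U$ is the diagonal copy of $H^1(G,Y)$. Proposition \ref{Index} gives $m^2 = p^{2r-4}$.
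\qed

\begin{remark}
For these covers, the right side of \eqref{OldEstimate} equals $1$. Indeed, $\alg{R}$ is the group of pairs $(t,\hat t)$ with $b(t) = \hat t^n$, where $b \From \alg{T} \To \alg{\hat T}$ is induced by $B$. Here $b$ is an isomorphism, so $\alg{R} \isom \alg{\hat T}$, and all the tori involved have a cyclic splitting field. Thus \eqref{OldEstimate} fails whenever $r > 2$. The faulty step in the proof of \cite[Theorem 4.15]{Wei} is the injectivity of the map called $\bar \phi$ there. For unimodular $B$, the kernel of that map is our group $J^\perp/J$.
\end{remark}

\begin{example}
Let $F = \QQ$, $n = 2$ and $E = \QQ(\sqrt{-21})$. The obstructed places are $2$, $3$, $7$ and $\infty$, so $m = 4$. One can check by hand that $T_F \tilde Z_\AA$ is not a maximal abelian subgroup.

Here $\alg{T}$ is the square of the norm one torus of $E$. On each factor, $\partial$ sends $x / \bar x$ to the square class of $x \bar x$, and the commutator pairs the two factors by Hilbert symbols. The number $2$ is a local norm except at $2$ and $3$, and $-42$ is a local norm except at $7$ and $\infty$. So the first factor has an adelic point $t$ with $\partial t_v = -42$ for $v = 2,3$, and $\partial t_v = 2$ at all other places. By the product formula, and since $-21$ pairs trivially with local norms, $t$ commutes with $T_F$.

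The components of a central element have $\partial z_v \in \{1,-21\}$ at every place. If $t = \gamma z$ with $\gamma$ rational and $z$ central, then $\partial \gamma / 2$ is a square in every completion of $E$, hence in $E$. So $\partial \gamma$ is the class of $2$ or $-42$. This is impossible, because neither is a norm from $E$.
\end{example}

\subsection{Covers attached to finite modules}
\label{Attached}

Suppose that we are given $G$-homomorphisms
$$Y_1 \xrightarrow{f} A \xrightarrow{\alpha} N,$$
where $Y_1$ and $A$ are lattices, $N$ is a finite module, and $\alpha f$ is surjective. Put $X_2 = \Ker(\alpha) \supset nA$ and $Y_2 = X_2^\vee$. The \defined{attached cover} is the bisected cover of $\alg{T} = \alg{T}_1 \times \alg{T}_2$ given by
$$Y = Y_1 \oplus Y_2, \qquad Q(y_1,y_2) = \langle n f(y_1), y_2 \rangle.$$
Since $A = X_2 + f(Y_1)$, we have $Y^\sharp = Y_1^\sharp \oplus Y_2^\sharp$ with $Y_1^\sharp = \Ker(\alpha f)$ and $Y_2^\sharp = A^\vee$. Therefore
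$$M = N \oplus N^\ast, \qquad X^\sharp = X_1^\sharp \oplus A.$$
Both summands of $M$ are isotropic, and $B$ pairs them by evaluation. The map $\iota$ sends $N$ into $\alg{T}_1^\sharp$ and $N^\ast$ into $\alg{T}_2^\sharp$. The map $\rho$ equals $\alpha$ on $A$, and on $X_1^\sharp$ it gives an exact sequence
\begin{equation}
\label{XOne}
X_1 \Into X_1^\sharp \Onto N^\ast.
\end{equation}

\begin{lemma}
\label{Permutation}
If $Y_1$ and $A$ are permutation lattices, then the attached cover has $\Sha^\sharp = \Sha^1(\alg{T}_1^\sharp)$ and
$$m = \# \Cok \left( \Sha^1(N) \xrightarrow{\iota} \Sha^1(\alg{T}_1^\sharp) \right).$$
\end{lemma}
\proof
The groups $H^1(G_w,A)$ vanish, so $W^\perp$ lies in the isotropic subgroup $H^1(\AA,N^\ast)$. Hence $I = 0$, $W_0 = W^\perp$, and $m = \# J$. The tori $\alg{T}_1$ and $\alg{T}_2^\sharp$ are quasitrivial, so their $H^1$ vanishes and $\Sha^\sharp = \Sha^1(\alg{T}_1^\sharp)$. The group $\loc^{-1} W_0$ is the sum of $\Sha^1(N)$ and a subgroup of $H^1(F,N^\ast)$, and $\iota$ kills the second summand. Now apply Lemma \ref{JU}(1).
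\qed

\subsection{Sharpness of the estimate}

The hypothesis of the next lemma holds, for example, when $F = \QQ(\mu_n)$.

\begin{lemma}
\label{Fields}
Suppose that $\zeta \notin F^{\times p}$, and let $r \geq 2$ be even. Then $F$ has a cyclic extension of degree $p$ which is ramified at exactly $r$ places, all of them obstructed. These places can be taken outside any given finite set.
\end{lemma}
\proof
Let $S$ be the set of archimedean places and places of residue characteristic $p$. The quotient of $\AA^\times$ by $F^\times \AA^{\times p} \prod_{v \notin S} \OO_v^\times$ is finite. There are infinitely many places $v \notin S$ with $\zeta \notin F_v^{\times p}$. So we can choose $r$ of them whose uniformizers $\varpi_1, \ldots, \varpi_r$ have the same class in this quotient. Then some $a \in F^\times$ lies in
$$\varpi_1 \varpi_2^{-1} \cdots \varpi_{r-1} \varpi_r^{-1} \cdot \AA^{\times p} \prod_{v \notin S} \OO_v^\times.$$
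The extension $F(a^{1/p})$ is ramified exactly at the chosen places. At each of them it is tame and totally ramified, so a unit which is a norm is a $p^{\text{th}}$ power. These places are therefore obstructed, by Lemma \ref{Local}(3).
\qed

\begin{thm}
\label{Sharp}
Equality holds in \eqref{NewEstimate} for the following two families.
\begin{enumerate}
\item Suppose that $\zeta \notin F^{\times p}$. For every $d \geq 2(p-1)$ and every even $r \geq 0$, there is a cover of a $d$-dimensional $F$-torus with $r_p = r$, $\Sha^\sharp\{p\} = 0$, and
$$\ord_p(m) = r \left\lfloor \frac{d}{2(p-1)} \right\rfloor.$$
\item For every $k \geq 1$, there is a number field containing $\mu_n$, and a cover of a quasitrivial torus of dimension $5(p+1)k$ over it, with $r_p = 0$ and
$$\ord_p(m) = \ord_p(\# \Sha^\sharp) \geq k^2 - 5k.$$
\end{enumerate}
\end{thm}
\proof
(1) For $r=0$, take a split torus with $Q=0$. For $r \geq 2$, it suffices to treat $d = 2(p-1)$; the general case follows by taking a power, and multiplying by a split torus with $Q=0$.

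Let $E_1/F$ be given by Lemma \ref{Fields}, with group $G_1$. Let $E_2/F$ be a cyclic extension, with group $G_2$, in which the $r$ ramified places split completely. We take it of degree $2$ if $p$ is odd, and of degree $3$ if $p=2$; it exists by the Grunwald--Wang theorem. Put $E = E_1E_2$, so that $G = G_1 \times G_2$.

For odd $p$, take the $G_1$-lattice and quadratic form of Proposition \ref{CyclicExample}, and let $G_2$ act by $\pm 1$. For $p=2$, take $Y = \ZZ[\omega]$ with $\omega$ a primitive cube root of unity, let $G_1$ act by $\pm 1$, and let $G_2$ act by powers of $\omega$. Here we use the invariant form $D(y,y') = -\Tr(\omega y \bar y')$, for which $Q$ is the norm and $\det B = 3$.

In both cases $\# H^1(G_1,Y) = p^2$. By Lemma \ref{FullLocal} and Proposition \ref{LocalBound}, $\# I\{p\} = p^{2r}$. The group $G_2$ has order prime to $p$, and fixes no nonzero vector of $X$ or $X^\sharp$. So the $G$-cohomology of these two lattices has no $p$-torsion. By (D3) and Lemma \ref{JU}, the groups $\Sha^\sharp$, $J$ and $U$ have no $p$-torsion. Proposition \ref{Index} gives $\ord_p(m) = r$.

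(2) Use Lemma \ref{Fields} to find $k+1$ cyclic extensions of $\QQ(\mu_n)$ of degree $p$, with disjoint nonempty sets of ramified places. Their compositum $E$ has group $\FF_p^{k+1}$, and its nontrivial inertia groups are the coordinate lines. Let $F$ be the fixed field of the hyperplane on which the coordinates sum to zero. Then $E/F$ is unramified with group $G \isom \FF_p^k$, and all its decomposition groups are cyclic.

Put $s = 5k$. There exist linear forms $\psi_1, \ldots, \psi_s$ on $G$, and $\lambda_1, \ldots, \lambda_s$ on $\FF_p^k$, such that
\begin{equation}
\label{Intersecting}
\text{for all } g \neq 0 \text{ and } h \neq 0, \text{ some } i \text{ has } \psi_i(g) \lambda_i(h) \neq 0.
\end{equation}
This is the usual random construction of intersecting codes (compare \cite{C-L}). For uniformly random forms, the probability of failure is less than
$$p^{2k} \left( \frac{2p-1}{p^2} \right)^{5k} = \left( \frac{(2p-1)^5}{p^8} \right)^k < 1.$$
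Replacing a zero form by a nonzero one preserves \eqref{Intersecting}, so we may assume that each $H_i = \Ker(\psi_i)$ has index $p$.

Let $C \subset \FF_p^s$ be the $k$-dimensional space of vectors $(\lambda_i(h))_i$. Consider the cover attached to
$$Y_1 = \bigoplus_{i=1}^s \ZZ[G/H_i] \xrightarrow{f} A = \ZZ^s \xrightarrow{\alpha} N = \FF_p^s / C,$$
where $f$ is the sum of the augmentations. The torus is quasitrivial of dimension $(p+1)s$. Since $G$ acts trivially on $N$, we have $\Sha^1(N) = 0$. By Lemma \ref{Permutation} and (D3), $m = \# \Sha^\sharp = \# \Sha^2(G,X_1^\sharp)$.

Identify $X_1$ with $\bigoplus \ZZ[G/H_i]$, and let $\nu_i$ be the sum of the basis vectors in the $i^{\text{th}}$ summand. Identify $N^\ast$ with $C^\perp \subset \FF_p^s$. In \eqref{XOne}, an element $u \in C^\perp$ lifts to the $G$-fixed vector $p^{-1} \sum u_i \nu_i$, where the $u_i$ are lifted to integers.

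We claim that the image of $H^2(G,X_1)$ in $H^2(G,X_1^\sharp)$ lies in $\Sha^2(G,X_1^\sharp)$. Let $H$ be generated by $g \neq 0$, and let $S_g = \{ i : \psi_i(g) = 0 \}$. Periodicity gives
$$H^2(H,X_1) \isom \hat H^0(H,X_1) = \bigoplus_{i \in S_g} \FF_p[G/H_i].$$
A class restricted from $G$ is $G$-invariant, so it lies in $\bigoplus_{i \in S_g} \FF_p \nu_i$. The connecting map of \eqref{XOne} sends $u \in C^\perp \isom H^1(H,N^\ast)$ to $\sum_{i \in S_g} u_i \nu_i$. By \eqref{Intersecting}, no nonzero vector of $C$ is supported in $S_g$. Equivalently, the projection $C^\perp \To \FF_p^{S_g}$ is surjective. So the restricted class dies in $H^2(H,X_1^\sharp)$, proving the claim.

By Shapiro's lemma, $H^2(G,X_1) = \bigoplus \Hom(H_i,\QQ/\ZZ)$ has dimension $s(k-1)$ over $\FF_p$. The kernel of its map to $H^2(G,X_1^\sharp)$ is a quotient of $H^1(G,N^\ast)$, which has dimension $k(s-k)$. Hence $\ord_p(m) \geq s(k-1) - k(s-k) = k^2 - 5k$.
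\qed

In particular, the range in Corollary \ref{SmallDimension} cannot be enlarged. Theorems \ref{MainEstimate} and \ref{Sharp} also determine the order of magnitude of the largest multiplicity. Let $d$ be large in terms of $p$, and consider all degree $n$ covers of $d$-dimensional tori with $r_p \leq r$, over all global fields. Then the maximum of $\ord_p(m)$ lies between two positive multiples of $d(d+r)$, with constants depending only on $p$.

\section{Multiplicity one}
\label{MultOne}

Until Section \ref{Criterion}, we assume that $G$ is a \textbf{$p$-group}, where $p$ divides $n$. A place $w$ of $E$ is \defined{fixed} if $G_w = G$.

\subsection{A sufficient condition}

\begin{proposition}
\label{Sufficient}
Suppose that there is a fixed place, that every obstructed place is fixed, and that there are at most two obstructed places. Then $m=1$ for every cover of every torus split by $E$.
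\end{proposition}
\proof
The fixed place gives $\Sha^\sharp = 0$, and so $J = 0$. At an obstructed place we have $G_w = G$, so $H^1(G,X^\sharp)$ maps onto $I_v$. Hence $U$ projects onto $I_v$, and $\# I_v \leq \# U$. At most two of the groups $I_v$ are nonzero, so $\# I \leq (\# U)^2$. Proposition \ref{Index} gives $m=1$.
\qed

We now show that each of the three hypotheses is necessary. Say that $E/F$ has \defined{property (M)} if $m=1$ for every bisected cover of every $F$-torus split by $E$. By Lemma \ref{Change}(2), this property passes to every Galois extension $E'/K$ with $F \subset K \subset E' \subset E$.

\subsection{Existence of a fixed place}

\begin{proposition}
\label{FixedPlace}
If $E/F$ has property (M), then there is a fixed place.
\end{proposition}
\proof
Suppose not. Replace $E/F$ by an extension $E'/K$ as above which has no fixed place, and has the least possible degree. A subgroup of $G$ which maps onto the Frattini quotient is all of $G$. So by minimality $G \isom \FF_p^k$, and $k \geq 2$ because cyclic subgroups are decomposition groups. Again by minimality, every subgroup of index $p$ fixes a place. Thus $\Sha^j(G,\cdot)$ consists of the classes which vanish on all proper subgroups of $G$.

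For a finite $\FF_p[G]$-module $N$, let $Y_1 = A$ be the free $\ZZ[G]$-module on the set $N$, with $f$ the identity and $\alpha$ the evident map. By property (M) and Lemma \ref{Permutation}, the map $\Sha^1(G,N) \To \Sha^1(\alg{T}_1^\sharp)$ is surjective. Since $X_1$ is free, (D3) and \eqref{XOne} identify the target with the dual of $\Sha^2(G,N^\ast)$. By (D4), we obtain a surjection
\begin{equation}
\label{Surjection}
\Sha^1(G,N) \Onto \Sha^2(G,N^\ast)^\ast = \hat H^{-3}(G,N) \Big/ \sum_{H \neq G} \cores \hat H^{-3}(H,N).
\end{equation}
The torus $\alg{T}_1^\sharp$, the embedding $\iota \From N \To \alg{T}_1^\sharp$, and the sequence \eqref{XOne} are functorial in $N$. Hence \eqref{Surjection} is natural in $N$. Replacing $N$ by $N\sh{3}$, we get natural surjections
$$\theta_N \From \Sha^4(G,N) \Onto \hat H^0(G,N) \Big/ \sum_{H \neq G} \cores \hat H^0(H,N).$$

For $H \neq G$ and $j \geq 0$, corestriction from $\hat H^j(H,\FF_p)$ to $\hat H^j(G,\FF_p)$ is zero. Indeed, restriction is surjective because $H$ is a direct factor, and $\cores \circ \res = [G:H] = 0$. Choose $x \in \Sha^4(G,\FF_p)$ with $\theta_{\FF_p}(x) = 1$. Any class $y \in H^j(G,\FF_p) = \hat H^0(G,\FF_p\sh{j})$ is represented by a $G$-map $\FF_p \To \FF_p\sh{j}$, which induces cup product with $y$. By naturality,
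$$\theta_{\FF_p\sh{j}}(x \cup y) = y.$$
So cup product with $x$ is injective on $H^\bullet(G,\FF_p)$. In particular, $x$ is not nilpotent.

The quotient of $H^\bullet(G,\FF_p)$ by its nilradical is the symmetric algebra of $\Hom(G,\FF_p)$, compatibly with restriction. The generators lie in degree $2$ if $p$ is odd, and in degree $1$ if $p=2$. So $x$ defines a nonzero polynomial, of degree $2$ if $p$ is odd and of degree $4$ if $p=2$. Its restriction to every hyperplane is the zero polynomial. It is therefore divisible by $(p^k-1)/(p-1)$ pairwise nonproportional linear forms. This forces $p = k = 2$.

In this last case, apply \eqref{Surjection} to $N = \FF_2\sh{-1}$, so that $N^\ast = \FF_2\sh{1}$. The source is zero, because $\hat H^0(G,\FF_2)$ restricts injectively to a subgroup of order $2$. But $\Sha^2(G,N^\ast) = \Sha^3(G,\FF_2)$ is nonzero, since it contains the product of the three nonzero elements of $H^1(G,\FF_2)$. This is a contradiction.
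\qed

\subsection{The set of obstructed places}

Let $\Sigma$ be the finite $G$-set of obstructed places of $E$, and let $\Sigma_0 \subset \Sigma$ be a set of orbit representatives. By (D4), there is a unique class $c_w \in \hat H^{-3}(G_w,\ZZ/n)$ such that
$$c_w \cup \eta = \inv_v(\operatorname{inf} \eta) \quad \text{for all } \eta \in H^2(G_w,\ZZ/n).$$
It is nonzero exactly when $w \in \Sigma$, and $c_{gw} = g_\ast c_w$ for all $g \in G$. Multiplicity one imposes linear relations on these classes.

\begin{lemma}
\label{Relations}
Suppose that $E/F$ has property (M). Then there are a $G$-invariant function $a \From \Sigma \To \ZZ$ and a function $b \From \Sigma_0 \To \ZZ$ with the following property. For all $w \in \Sigma_0$ and $u \in \Sigma$ with $G_u = G_w$,
\begin{equation}
\label{Relation}
a_u c_w + b_w c_u = \begin{cases} c_w & \text{if } u = w; \\ 0 & \text{otherwise.} \end{cases}
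\end{equation}
\end{lemma}
\proof
Let $(e_u)$ be the standard basis of $\ZZ[\Sigma]$. View $e_w$ as an element of $\hat H^0(G_w,\ZZ[\Sigma])$, and define
$$\gamma = \sum_{w \in \Sigma_0} \cores_{G_w}^G (c_w \cup e_w) \in \hat H^{-3}(G, \ZZ[\Sigma]/n).$$
Taking the coefficient of $e_u$ is a $G_u$-map $\ZZ[\Sigma]/n \To \ZZ/n$, and it sends $\res_{G_u} \gamma$ to $c_u$. For $u \in \Sigma_0$ this is Shapiro's lemma, and the general case follows by conjugation.

We first construct a module in which only the multiples of $\gamma$ are killed. Put $A_0 = \ZZ[\Sigma]\sh{-3}$, so that $\gamma$ is represented by a $G$-fixed element $\gamma_0 \in A_0/n$. Define a finite module $N_0$ by the exact sequence
$$\ZZ/n \Into A_0/n \oplus \ZZ[G]/n \Onto N_0, \qquad 1 \mapsto \Big( \gamma_0, \sum_{g \in G} g \Big).$$
For every subgroup $H$, the kernel of $\hat H^0(H,A_0/n) \To \hat H^0(H,N_0)$ is generated by $\res_H \gamma$. Put $A = A_0\sh{2}$ and $N = N_0\sh{2}$, and let $\alpha \From A \To A/n \To N$ be the induced map. Adding a free $\ZZ[G]$-module to $A$ does not change Tate cohomology, so we may assume that $\alpha$ is surjective. Now $H^1(H,A) = \hat H^0(H,\ZZ[\Sigma])$, and
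\begin{equation}
\label{Kernel}
\Ker \left( \hat H^{-3}(H,\ZZ[\Sigma]/n) = \hat H^{-2}(H,A/n) \xrightarrow{\alpha} \hat H^{-2}(H,N) \right) = \ZZ \cdot \res_H \gamma.
\end{equation}

Choose a surjection $f \From Y_1 \To A$ from a free $\ZZ[G]$-module of finite rank, and consider the attached cover. By \eqref{XOne},
$$H^1(H,X^\sharp) = H^1(H,N^\ast) \oplus H^1(H,A)$$
for every $H$. For $H = G_w$, both summands are isotropic, and the pairing of $\xi \in H^1(G_w,A)$ with $\eta \in H^1(G_w,N^\ast)$ equals $\alpha(c_w \cup \xi) \cup \eta$. By Proposition \ref{FixedPlace} we have $\Sha^2(X) = 0$. So by Lemma \ref{JU}(2), $U$ is exactly the image of $H^1(G,X^\sharp)$.

The classes $e_w \in H^1(G_w,A)$, for $w \in \Sigma_0$, define an element $e \in I$. It is orthogonal to $H^1(G,A)$. Its pairing with $\eta \in H^1(G,N^\ast)$ is
$$\sum_{w \in \Sigma_0} \alpha(c_w \cup e_w) \cup \res \eta = \alpha(\gamma) \cup \eta = 0.$$
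Thus $e \in U^\perp$. Since $m=1$, Proposition \ref{Index} gives $U^\perp = U$, so $e$ comes from an element of $H^1(G,X^\sharp)$. Let $\xi$ be the component of this element in $H^1(G,A) = \hat H^0(G,\ZZ[\Sigma])$. It is represented by $\sum_u a_u e_u$, for a $G$-invariant function $a$.

For each $w \in \Sigma_0$, the class $e_w - \res \xi$ is then orthogonal to all of $H^1(G_w,N^\ast)$. By (D4), $\alpha(c_w \cup (e_w - \res \xi)) = 0$. By \eqref{Kernel}, there is an integer $b_w$ such that
$$c_w \cup e_w = c_w \cup \res \xi + b_w \res \gamma \quad \text{in } \hat H^{-3}(G_w,\ZZ[\Sigma]/n).$$
Taking the coefficient of $e_u$ gives \eqref{Relation}.
\qed

\begin{proposition}
\label{TwoPlaces}
If $E/F$ has property (M), then every obstructed place is fixed, and there are at most two obstructed places.
\end{proposition}
\proof
For $w \in \Sigma_0$, the class $c_w$ is a nonzero element of a finite abelian $p$-group. So the case $u=w$ of \eqref{Relation} gives
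\begin{equation}
\label{Unit}
a_w + b_w \equiv 1 \bmod p.
\end{equation}

Suppose that $w \in \Sigma_0$ is not fixed. Since $G$ is a $p$-group, some $g \notin G_w$ normalizes $G_w$. Taking $u = gw$ in \eqref{Relation}, we find that $c_w$ is killed by the operator
$$a_w + b_w g_\ast = (a_w + b_w) + b_w (g_\ast - 1).$$
Here $g_\ast$ is an automorphism of $p$-power order of the finite $p$-group $\hat H^{-3}(G_w,\ZZ/n)$, so $g_\ast - 1$ is nilpotent. By \eqref{Unit} the operator is invertible, and $c_w = 0$. This contradiction shows that all obstructed places are fixed, and $\Sigma_0 = \Sigma$.

Now suppose that there are three distinct obstructed places, which we label $1,2,3$. By \eqref{Unit}, one of $a_1$ and $b_1$ is prime to $p$. For $j = 2,3$, we have both relations
$$a_j c_1 + b_1 c_j = 0, \qquad a_1 c_j + b_j c_1 = 0.$$
In either case, $c_2$ and $c_3$ are multiples of $c_1$. In the group $\hat H^{-3}(G,\ZZ/n)^3$, equation \eqref{Relation} says that the vector with $c_j$ in position $j$, and zero elsewhere, equals
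$$a_j \cdot (c_1,c_2,c_3) + (b_1 c_j, b_2 c_j, b_3 c_j).$$
So $\ZZ c_1 \oplus \ZZ c_2 \oplus \ZZ c_3$ lies in the subgroup generated by the two vectors $(c_1,c_2,c_3)$ and $(b_1c_1,b_2c_1,b_3c_1)$. This is impossible, because an abelian group with two generators contains no copy of $(\ZZ/p)^3$.
\qed

\subsection{The criterion}
\label{Criterion}

We return to an arbitrary finite Galois group $G$.

\begin{thm}
\label{Main}
Let $F$ be a global field containing a primitive $n^{\text{th}}$ root of unity, and let $E/F$ be a finite Galois extension. Let $p$ be a prime dividing $n$, let $P$ be a Sylow $p$-subgroup of $\Gal(E/F)$, and let $K = E^P$. The following are equivalent.
\begin{enumerate}
\item For every degree $n$ cover of every $F$-torus split by $E$, the multiplicity $m$ is prime to $p$.
\item The numbers $\ord_p(m)$ are bounded, over all such covers.
\item The group $P$ fixes at least one place of $E$, it fixes every place of $E$ which is obstructed over $K$, and at most two places of $E$ are obstructed over $K$.
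\end{enumerate}
\end{thm}
\proof
Conditions (1) and (2) are equivalent, because $m$ is multiplicative for products. If (3) holds, then Proposition \ref{Sufficient} gives $m_K = 1$ for every such cover, and Lemma \ref{Change}(1) gives (1).

If (3) fails, then $E/K$ does not have property (M), by Propositions \ref{FixedPlace} and \ref{TwoPlaces}. So some bisected cover of a $K$-torus split by $E$ has multiplicity greater than $1$. This multiplicity is a power of $p$, by Proposition \ref{Index}. By Lemma \ref{Change}(2) it also occurs for an $F$-torus split by $E$, and (1) fails.
\qed

\begin{corollary}
\label{MainCor}
Multiplicity one holds for every degree $n$ cover of every $F$-torus split by $E$ if and only if condition (3) of Theorem \ref{Main} holds for every prime $p$ dividing $n$. Otherwise the multiplicities of these covers are unbounded.
\end{corollary}
\proof
Only primes dividing $n$ can divide $m$, by Proposition \ref{Index}.
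\qed

Condition (3) is automatic when $p$ does not divide $[E:F]$. In particular, the case $E=F$ is Weissman's theorem for split tori. We end with other cases in which the criterion can be read off directly.

\begin{example}
\begin{enumerate}
\item Let $E/F$ be unramified at all places. There are no obstructed places, and the decomposition groups are the cyclic subgroups. So the criterion holds if and only if the Sylow $p$-subgroups of $G$ are cyclic for all $p$ dividing $n$.

\item Let $E/F$ be cyclic of prime degree dividing $n$. The criterion holds if and only if $\zeta$ is a local norm at all but at most two places. Take $F = \QQ$, $n=2$ and $E = \QQ(\sqrt a)$ with $a$ squarefree. By the product formula, the condition says that $a$ has at most two prime factors congruent to $3$ modulo $4$ if $a > 0$, and at most one if $a < 0$.

\item The criterion holds whenever exactly one or two places of $F$ ramify in $E$, and each of them has a single place above it. For example, it holds for $\FF_{q^f}(t^{1/e})$ over $\FF_q(t)$, where $e$ divides $q^f-1$. Thus every cover of a torus over $\FF_q(t)$ has multiplicity one, provided that the torus is unramified outside $\{0,\infty\}$ and tame at these two places.

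\item Let $F = \QQ$ and $n=2$, and let $E$ be totally imaginary of degree divisible by $4$. A Sylow $2$-subgroup $P$ contains a complex conjugation. The corresponding place is obstructed over $E^P$, and it is not fixed by $P$. So double covers of tori split by $E$ have unbounded multiplicities. The field $E = \QQ(\mu_5)$ is one instance.
\end{enumerate}
\end{example}

\end{document}
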